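# Rate-optimal entanglement distribution network based on pump management of a phase-masked four-wave mixing source

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Managing the pump of a broadband photon-pair source can fully connect $N$ users with one frequency channel each. However, many of the delivered photons have a partner that reaches no user, and these photons only add accidental coincidences. In a standard key rate model, we prove that this limits the weakest link to $1/(2N-3)$ of the rate of a dedicated two-user source, for every pump spectrum and schedule. We then exceed this limit by placing one fixed phase mask between two spontaneous four-wave mixing (SFWM) stages, which cancels the unpaired photons by interference. With a lossless mask and at most three pumps, every link reaches $1/N$. For odd $N$, no source or routing method can do better in the model. For ten users, the weakest-link rate is 1.7 times the single-stage limit and more than 5 times that of equal-power triple pumping. With unevenly spaced channels, the same source realizes any topology in a single configuration. The work is theoretical, and the effect of mask loss is given in closed form.

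## 1 Introduction

An entanglement distribution network lets many users share one photon-pair source for quantum key distribution (QKD) and other tasks. Wavelength division multiplexing can connect all pairs of $N$ users with $O(N^2)$ channels[1]. Beam splitters reduce the channel count[2], and the resulting trade-offs were recently worked out by Panwar et al.[3]. Optical switches make the network reconfigurable[4, 5] at the price of insertion loss. Wang et al. also observed that time-shared sparse topologies can outperform a full mesh when accidental coincidences are important[4].

Another line of work controls the network through the pump. Liu et al. connected ten users with ten channels by switching three SFWM pumps among four configurations[6]. In that network a user may have several partners at once, and arbitrary topologies are unavailable. Fan et al. connected four users with six channels using a state-multiplexing source[7]. Huang et al. gave each user one channel and at most one partner at a time by cycling through $2N-3$ pump wavelengths, with up to twenty users[8]. In that schedule, each user has a partner in only $N-1$ of the $2N-3$ time slots.

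In this work, we show that the schedule of Ref. [8] is the best possible for a single broadband stage, and we construct a source that surpasses it. It consists of two waveguides separated by a fixed mask that adds a phase of $\pi$ to the user channels. The network then needs only $N$ configurations, and each connected user receives photons of one link only.

The underlying interference is the frustrated pair creation of Herzog et al.[9]. Spectral phase control between SFWM stages was developed by Cui, Li, Ou and co-workers to shape joint spectra and raise heralding efficiency[10–12]. Round-robin schedules and Sidon sets[13] are classical, and matchings are known to describe the throughput of quantum switches[14]. Our contributions are the rate limits for pump-managed networks, and the mask and pump schedules that reach the optimum.

## 2 Methods

### 2.1 Pump management for two-stage SFWM

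Frequencies are measured from a reference, in units of a grid spacing. User $i$ receives an open interval $I_i$ of width $B$ centered at $u_i$. These passbands are disjoint.

Let the pump at frequency $p$ have amplitude $\alpha_p$ and power $|\alpha_p|^2$. To first order in the gain, a waveguide with nonlinear coefficient $\gamma$ and length $L$ acts as

$$\hat a(\omega)\to \hat a(\omega)+\sum_s c_s\,\hat a^\dagger(s-\omega),\qquad c_s=\mathrm{i}\gamma L\sum_{p+q=s}\alpha_p\alpha_q, \tag{1}$$

where the last sum runs over ordered pairs of pumps. We call $s$ a pump sum. Cross-phase modulation and Bragg scattering mix only annihilation operators, so they affect the rates at higher order. Equation (1) assumes a flat response over the user channels and their partner frequencies, which is what we mean by a broadband stage.

Every pump sum $s$ sends photons to every user $i$, whether or not anyone receives the frequency $s-u_i$. Adding a sum to connect idle users therefore adds noise to the links that are already active.

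To remove this noise, we use two identical waveguides in series. Between them is a mask with intensity transmission $t$ and amplitude response $\sqrt t\,m(\omega)$, where

$$m(\omega)=\begin{cases}-1,&\omega\text{ in a user passband},\\ +1,&\text{otherwise}.\end{cases} \tag{2}$$

All pumps lie outside the passbands. A first-stage pair with exactly one photon in a user passband changes sign and cancels against the second stage. A pair with both photons in user passbands is reinforced.

### 2.2 Proposed setup and key rate model

The pumps pass through the first waveguide, the mask and the second waveguide on a common path. A fixed demultiplexer then sends one channel to each user. Only the pumps are reconfigured.

Each user has one receiver, which does not resolve frequency within its input. In a given configuration, let $S_i$ be the photon flux sent to user $i$, and let $w_{ij}$ be the rate of pairs shared by users $i\ne j$. Then $\sum_{j\neq i} w_{ij}\le S_i$.

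We use the usual coincidence model[15]. With link efficiencies $\eta_i$ and a coincidence window $\tau$ much longer than the photon coherence time, true coincidences occur at rate $\eta_i\eta_jw_{ij}$ and accidental ones at rate $\tau\eta_i\eta_jS_iS_j$. The asymptotic secure key rate (SKR) is

$$K_{ij}=\eta_i\eta_j\,w_{ij}\,\Phi(x_{ij}),\qquad x_{ij}=S_iS_j/w_{ij}, \tag{3}$$

where $\Phi\ge0$ is the key per true coincidence, and $K_{ij}=0$ if $w_{ij}=0$. For example, ideal BBM92 has

$$\Phi(x)=\tfrac12(1+\tau x)\max\left\{0,\,1-2H_2\!\left(\frac{\tau x}{2+2\tau x}\right)\right\},$$

with $H_2$ the binary entropy. We assume only that $x\Phi(x)$ attains a finite maximum $\kappa>0$ at some $x^*$. Thus $\Phi$ may include intrinsic errors and an optimization of the window or encoding. Pulse trains are covered by treating each time slot as a configuration.

Dark counts, dead time, Raman noise, waveguide loss and switching time are neglected for all schemes. The overall pump power is a free parameter.

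An ideal source dedicated to one link has $S_i=S_j=w_{ij}$, so its best rate is $\eta_i\eta_j\kappa$. Let $f_{ij}=w_{ij}/S_i$ be the fraction of user $i$'s photons whose partner goes to $j$, with $f_{ij}=0$ if $S_i=0$. Equation (3) gives

$$\frac{K_{ij}}{\eta_i\eta_j\kappa}=f_{ij}f_{ji}\,\frac{x_{ij}\Phi(x_{ij})}{\kappa}\le f_{ij}f_{ji}, \tag{4}$$

with equality at $x_{ij}=x^*$. We write $\rho_{ij}$ for the time average of the left side. The figure of merit of a fully-connected network is $\rho_{\min}=\min_{i\ne j}\rho_{ij}$.

### 2.3 Network architecture

In schedules A and B, the users occupy consecutive grid points $u_i=i$ for $i=0,\dots,N-1$, and the $N$ configurations have equal durations.

**Schedule A** ($N$ odd, two pumps, $B<1$). For $r=1,3,\dots,2N-1$, place one pump at $p=r/2$. Place the other at $q=p+N$ if $r<N$, and at $q=p-N$ otherwise. Set $|\alpha_q|^2=|\alpha_p|^2/4$. An even number of users can also be served by this schedule, with one port left unused.

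**Schedule B** ($N$ even, three pumps, $B<1/2$). Fix a pump at $p\in\mathbb Z+1/4$. For $r=0,\dots,N-1$, place two more at $q=r-p$ and $q'=q+N$, each with power $|\alpha_p|^2/\sqrt6$.

**Schedule C** (arbitrary topology, $B<1/2$). Choose integer centers whose sums $u_i+u_j$, $i\le j$, are all distinct. The Erdős–Turán set $u_i=2Pi+(i^2\bmod P)$, with $P\ge N$ an odd prime, has this property[13]. Fix a pump at $p\in\mathbb Z+1/4$. For each requested link $ij$, add a pump at $q_{ij}=u_i+u_j-p$.

Stimulated mixing of the pumps, to any order, produces light at frequencies $\sum_k n_kp_k$, where the $p_k$ are the pump frequencies and the integers $n_k$ sum to 1. These frequencies lie in $\mathbb Z+1/2$ for schedule A, and in $\mathbb Z/2+1/4$ for B and C. Hence no pump or bright mixing product falls in a user passband.

As an example, take schedule A with eleven users on ITU channels C30, C32, …, C50. The stronger pump steps through C31, C33, …, C51. The weaker pump is 22 channels higher in the first five steps and 22 channels lower in the other six.

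The first step uses C31 and C53. Its degenerate process connects C30–C32. Its non-degenerate process connects C34–C50, C36–C48, C38–C46 and C40–C44.

## 3 Results

### 3.1 Two-photon correlation of the masked source

We first calculate the pair rates and photon fluxes, including mask loss.

**Lemma.** Define

$$w_s=4t^2B|c_s|^2,\qquad W=\sum_sw_s,\qquad \varepsilon=\frac{1-t}{4t}.$$

In schedules A, B and C, to leading order in the gain,

$$w_{ij}=w_{u_i+u_j},\qquad S_i=\sum_{j}w_{u_i+u_j}+\varepsilon W, \tag{5}$$

where the sum runs over all users, including $j=i$.

*Proof.* The mask maps $\hat a$ to $\sqrt t\,m\hat a+\sqrt{1-t}\,\hat e$, where $\hat e$ is a vacuum field. It multiplies each pump amplitude by $\sqrt t$, so the second stage has coefficients $tc_s$. Write $m=m(\omega)$ and $m'=m(s-\omega)$. Composing the three elements gives the output field

$$\hat b(\omega)=\sqrt t\,m\,\hat a(\omega)+\sqrt{1-t}\,\hat e(\omega)+\sum_sc_s\left[\sqrt t\,(m+tm')\,\hat a^\dagger(s-\omega)+t\sqrt{1-t}\,\hat e^\dagger(s-\omega)\right].$$

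For vacuum input, the amplitude of a pair at $(\omega,s-\omega)$ is read from $\langle\hat b\hat b\rangle$:

$$c_s\left[tm(m'+tm)+t(1-t)\right]=tc_s(1+mm'). \tag{6}$$

Different sums couple $\omega$ to different vacuum modes, so their contributions to the mean flux add. From $\langle\hat b^\dagger\hat b\rangle$, the sum $s$ contributes the flux density

$$|c_s|^2\left[t(m+tm')^2+t^2(1-t)\right]=|c_s|^2\left[t^2(1+mm')^2+t(1-t)\right]. \tag{7}$$

Now let $\omega\in I_i$. If $s=u_i+u_j$ for some user $j$, then $s-I_i=I_j$ and $mm'=1$. Integrating over $I_i$ gives the flux $(1+\varepsilon)w_s$ and, for $j\ne i$, the pair rate $w_s$.

Otherwise, $s$ differs from every $u_i+u_j$ by at least 1 in schedule A, and by at least $1/2$ in schedules B and C. This distance exceeds $B$, so $s-I_i$ meets no passband and $mm'=-1$. The pair amplitude vanishes and the flux is $\varepsilon w_s$. Summing over $s$ gives Eq. (5). ∎

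The amplitude in Eq. (6) is constant across a connected pair of passbands. Each link therefore carries the same energy-time entangled state as with a single stage. The lasers need no mutual phase locking, because the same product $\alpha_p\alpha_q$ drives both stages.

### 3.2 Limits on the key rate

A matching is a set of links no two of which share a user. We identify it with the rate vector that equals 1 on those links and 0 elsewhere.

**Theorem 1.**

(a) For any source and routing, $(\rho_{ij})$ is bounded entrywise by a convex combination of matchings. In particular, $\rho_{\min}\le1/N$ for odd $N$, and $\rho_{\min}\le1/(N-1)$ for even $N$.

(b) A network with a single fixed configuration has $\rho_{\min}\le1/(N-1)^2$.

(c) A single broadband stage with one channel per user has $\rho_{\min}\le1/(2N-3)$, for any channel positions, pump spectra and schedule.

(d) In case (c), suppose that every configuration uses three distinct pumps of equal power, and that pumps and channel centers lie on a common grid of spacing at least $B$. Then $\rho_{\min}<1/(6N-9)$, and the mean of $\rho_{ij}$ over all links is below $1/(3N-3)$.

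*Proof.* (a) Fix a configuration. Let each user $i$ independently choose user $j$ with probability $f_{ij}$, and nobody with the remaining probability. The mutual choices form a random matching that contains $ij$ with probability $f_{ij}f_{ji}$. Equation (4) and time averaging give the first claim. The second follows because a matching contains at most $\lfloor N/2\rfloor$ of the $N(N-1)/2$ links.

(b) Since $\sum_{j\ne i}f_{ij}\le1$, we have

$$\sum_{i<j}\sqrt{f_{ij}f_{ji}}\le\sum_{i<j}\frac{f_{ij}+f_{ji}}2\le \frac N2.$$

Some link therefore has $\sqrt{f_{ij}f_{ji}}\le1/(N-1)$, and Eq. (4) applies.

(c) The joint spectral intensity of a broadband stage depends only on the sum frequency. Let $\mu$ be its distribution over sums, which may be discrete or continuous. All users receive the same flux $S=B\int d\mu$, and

$$w_{ij}=\int\max\{0,\,B-|s-u_i-u_j|\}\,d\mu(s).$$

Number the users by increasing frequency and consider the $2N-3$ links

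$$(0,1),\ (0,2),\ \dots,\ (0,N-1),\ (1,N-1),\ \dots,\ (N-2,N-1). \tag{8}$$

Along this list, $u_i+u_j$ increases by at least $B$ at each step. For any $s$, at most two of the integrands are therefore nonzero. If two are, with centers $v<v'$, their sum is

$$2B-|s-v|-|s-v'|\le2B-(v'-v)\le B.$$

Hence $\sum w_{ij}\le S$ over the list. It follows that $\sum f_{ij}f_{ji}\le\sum f_{ij}\le1$ in every configuration. After time averaging, the $2N-3$ rates sum to at most 1.

(d) On a common grid, a link is fed only by the sum $s=u_i+u_j$. Thus $f_{ij}f_{ji}=g_s^2$, where $g_s=|c_s|^2/\sum_{s'}|c_{s'}|^2$.

Unequally spaced pumps give six sums with weights $1,1,1,4,4,4$, so $\sum g_s^2=51/225$. Equally spaced pumps give weights $1,4,z,4,1$, where $1\le z\le9$ depends on the pump phases. Then $\sum g_s^2=(34+z^2)/(10+z)^2$. This function decreases up to $z=3.4$ and then increases, and its larger endpoint value is $115/361$.

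In both cases $\sum g_s^2<1/3$. The links in (8) have distinct sums, so their rates total less than $1/3$. Each sum feeds at most $N/2$ links, so the rates of all links total less than $N/6$. Dividing by the respective numbers of links gives both claims. ∎

Equally spaced channels with one sum active at a time attain bound (c). This is the schedule of Ref. [8]. Bound (d) applies to the pumping scheme of Ref. [6].

### 3.3 Fully-connected QKD network

The masked source is not subject to bound (c), because Eq. (5) allows different sums to serve different users without adding noise to each other.

**Theorem 2.** At the optimal pump power, schedules A and B give every link the rate

$$\rho_{ij}=\frac1{Nh^2},\qquad h=\begin{cases}1+\frac{33}{16}\varepsilon,&\text{schedule A},\\[2pt] 1+\left(2+\frac{\sqrt6}2\right)\varepsilon,&\text{schedule B}.\end{cases} \tag{9}$$

Each user has at most one partner in each configuration. For $t=1$ the rate is $1/N$, which equals the bound of Theorem 1(a) for odd $N$ and is a fraction $1-1/N$ of it for even $N$.

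*Proof.* In schedule A the pump sums are $2p=r$, $p+q=r\pm N$ and $2q=r\pm2N$, with the upper sign for $r<N$. Their amplitudes are proportional to $\alpha_p^2$, $2\alpha_p\alpha_q$ and $\alpha_q^2$. Since $|\alpha_q|=|\alpha_p|/2$, their weights are $w$, $w$ and $w/16$ for a common $w$. Thus $W=33w/16$. The first two sums are exactly the integers in $[0,2N-1]$ congruent to $r$ modulo $N$. The third lies outside this interval, so it equals no $i+j$.

In schedule B the integer sums are $p+q=r$ and $p+q'=r+N$. These are again exactly the integers in $[0,2N-1]$ congruent to $r$. The other sums are $2p$, $2q$, $2q+N$ and $2q+2N$, all in $\mathbb Z+1/2$. They are distinct, because $2p-2q=4p-2r$ is odd and $N$ is even. In units where the sum $2q$ has weight 1, these four have weights $6,1,4,1$, and each integer sum has weight $w=4\sqrt6$. Thus $W=(2+\sqrt6/2)w$.

In either schedule, each $i$ has exactly one $j\in\{0,\dots,N-1\}$ with $i+j\equiv r\pmod N$. If $j=i$, the user is idle. Otherwise the Lemma gives

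$$w_{ij}=w,\qquad S_i=S_j=w+\varepsilon W=hw.$$

Scale the pump powers so that $w=x^*/h^2$. Every active link then has $x_{ij}=x^*$, and Eq. (4) gives it the rate $1/h^2$.

Finally, $r$ takes each residue modulo $N$ exactly once. In schedule A this holds because $N$ is odd. Each link is therefore active for a fraction $1/N$ of the time. ∎

Table 1 compares the schemes. With a lossless mask, the gain over every single-stage schedule is at least $(2N-3)/N$, which is 1.7 for ten users and tends to 2. Compared with equal-power triple pumping of ten users, the weakest link gains a factor above 5.1, and the mean over links gains a factor above 2.7.

**Table 1.** Weakest-link SKR for even $N$, relative to a dedicated two-user source. The numbers are values of the listed formulas.

| Scheme | $\rho_{\min}$ | $N=10$ | $N=20$ |
|---|---|---|---|
| Fixed configuration[1–3, 7] | $\le1/(N-1)^2$ | 0.0123 | 0.0028 |
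| Single stage, three equal pumps[6] | $<1/(6N-9)$ | 0.0196 | 0.0090 |
| Single stage, best schedule[8] | $1/(2N-3)$ | 0.0588 | 0.0270 |
| Schedule A, one unused port, $t=0.8$ | $\approx0.785/(N+1)$ | 0.0713 | 0.0374 |
| Schedule B, $t=1$ | $1/N$ | 0.1000 | 0.0500 |
| Limit for any source and routing | $1/(N-1)$ | 0.1111 | 0.0526 |

### 3.4 Networks with arbitrary topology

Schedule C gives each link its own control parameter.

**Theorem 3.** Within the low-gain regime, schedule C realizes any prescribed nonnegative pair rates $w_{ij}$ in one configuration, with $S_i=\sum_{j\ne i}w_{ij}+\varepsilon W$. For $t=1$, time-sharing attains every convex combination of matchings. The bound of Theorem 1(a) is therefore exact for all $N$.

*Proof.* The fixed pump lies in $\mathbb Z+1/4$ and all others lie in $\mathbb Z-1/4$. The only integer sums are therefore $p+q_{ij}=u_i+u_j$. They differ from one another and from every $2u_k$. The Lemma gives

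$$w_{ij}=16t^2B(\gamma L)^2|\alpha_p|^2|\alpha_{q_{ij}}|^2$$

and the stated flux. Each $w_{ij}$ is set by the power of its own pump.

For $t=1$, choose $w_{ij}=x^*$ on a matching and zero elsewhere. Then $S_i=S_j=w_{ij}$ on each of its links, and Eq. (4) gives rate 1. Time-sharing yields all convex combinations. ∎

For even $N$, the complete graph splits into $N-1$ perfect matchings, so schedule C reaches $\rho_{\min}=1/(N-1)$.

The gain is larger for uneven demand. Suppose that the spectral neighbors $(0,1),(2,3),\dots$ request links. Their sums are at least $B$ apart, so the proof of Theorem 1(c) limits the weakest of these links to $2/N$ with a single stage. The lossless masked source gives each of them rate 1, a gain of $N/2$.

## 4 Discussion

Our ten-user schedule has ten configurations, compared with four in Ref. [6], yet its rate is higher. By Eq. (4), dividing both users' photons among $d$ processes costs a factor $d^2$, while dividing time among them costs only $d$. Minimizing the number of configurations therefore does not maximize the SKR once accidental coincidences set the pump power.

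Each connected user also knows its partner before any detection, which Ref. [6] identifies as the condition for applications without post-processing. A single tunable pump needs $2N-3$ configurations to provide this on evenly spaced channels, while the masked source needs $N$.

Mask loss is the main practical cost. For schedule A, Eq. (9) becomes

$$\rho_{ij}=\frac1N\left(\frac{64t}{33+31t}\right)^2. \tag{10}$$

This exceeds the single-stage limit when $t>33\xi/(64-31\xi)$, where $\xi=\sqrt{N/(2N-3)}$. The allowed loss between the stages is about 2.1 dB for eleven users and approaches 2.6 dB for large $N$. A mask with higher loss gives no advantage over the best single-stage schedule.

An optical switch behind a fixed source can also cycle through matchings. With transmission $t$ per photon, it gives $t^2/N$ for odd $N$. Equation (10) is larger by the factor $[64/(33+31t)]^2$, which exceeds 1 for every $t<1$. The masked source thus outperforms a switch of equal insertion loss, because the second stage generates its pairs after the loss.

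The cancellation tolerates small phase errors. An error $\delta$ between the stages replaces $1+mm'$ in Eq. (6) by $1+mm'e^{\mathrm i\delta}$. A cancelled process then returns with relative weight $\sin^2(\delta/2)$, which is about 0.25% at $\delta=0.1$ rad. If the waveguides are dispersive, the mask should also undo the propagation phase of the first one. Both stages then have the same phase-matching function, and the cancellation persists.

The optimal brightness is consistent with the low-gain treatment. In the BBM92 example, the key vanishes for $\tau x>0.29$. With a 200 ps window and a 100 GHz passband, the optimum therefore lies below 0.015 pairs per mode.

The scheme has further limitations:

- Schedule A needs a pump tuning range about twice the user band. The example in Section 2.3 also places pumps 100 GHz from user centers, which requires sharper filters than the guard spacing of Ref. [6].
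- Schedule C occupies $N$ channels but spreads them over $O(N^2)$ grid points. Its loss-induced noise $\varepsilon W$ grows with the number of active links, so the full gain of $N/2$ is a lossless limit.
- The bounds assume one receiver per user. Users who demultiplex onto several receivers can exceed them.
- Theorem 1(c) assumes a flat response and does not cover single stages with engineered phase matching.
- We claim no gain when the available pump power, rather than accidental coincidences, limits the rate.

## 5 Conclusion

We have determined the key rate limits of pump-managed networks with one channel per user. A single broadband stage cannot give every link more than $1/(2N-3)$ of the dedicated-source rate. A fixed $\pi$ phase mask between two SFWM stages cancels the unpaired photons responsible for this limit. In the lossless case, two or three pumps then give every link $1/N$, which is optimal for odd $N$, and unevenly spaced channels attain the entire rate region of the model. For full connectivity with eleven or more users on schedule A, the advantage survives about 2 dB of loss between the stages. An experimental test remains to be done.

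## References

[1] S. Wengerowsky et al., Nature 564, 225 (2018).

[2] S. K. Joshi et al., Sci. Adv. 6, eaba0959 (2020).

[3] E. Panwar et al., "Exact resource laws for passive wavelength routing in entanglement networks," arXiv:2608.29911.

[4] R. Wang et al., "Dynamic entanglement distribution for multi-user and multi-protocol quantum networking," arXiv:2607.15262.

[5] N. Makris et al., "Full mesh dynamic four-user entanglement-based switched QKD network integrated with SD-KMS," arXiv:2611.15374.

[6] J. Liu et al., "Reconfigurable entanglement distribution network based on pump management of a spontaneous four-wave mixing source," Sci. Adv. 10, eado9822 (2024).

[7] Y.-R. Fan et al., "Optimized quantum entanglement network enabled by a state-multiplexing quantum light source," arXiv:2502.19740.

[8] Y. Huang et al., "Quantum fusion of independent networks based on multi-user entanglement swapping," Nat. Photonics 20, 87 (2026); arXiv:2312.03279.

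[9] T. J. Herzog, J. G. Rarity, H. Weinfurter and A. Zeilinger, Phys. Rev. Lett. 72, 629 (1994).

[10] L. Cui et al., "Quantum state engineering by nonlinear quantum interference," Phys. Rev. A 102, 033718 (2020).

[11] J. Li et al., Appl. Phys. Lett. 116, 204002 (2020).

[12] L. Cui et al., "Programmable photon pair source," APL Photonics 7, 016101 (2022).

[13] P. Erdős and P. Turán, J. London Math. Soc. 16, 212 (1941).

[14] P. Promponas et al., "Rate-fidelity tradeoffs in all-photonic and memory-equipped quantum switches," arXiv:2603.02610.

[15] S. P. Neumann et al., "A model for optimizing quantum key distribution with continuous-wave pumped entangled-photon sources," arXiv:2103.14639.
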